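\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\b}[1]{\mathbf{#1}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\NB}{\mathcal{N}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\ee}{\mathrm{e}}
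\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sib}{Sib}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of semilocalization\\ for inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the semilocalization theorem of
Buc--d'Alch\'e and Knowles for the eigenvectors of a generalized random graph,
with the same profile vectors and the same error bound. One first-moment count
of nonbacktracking walks bounds the norms of all subgraphs at once, and hence
the error made in pruning the graph to a forest. On the forest, the shape of an
eigenvector can be read off from two linear equations. The proof allows the
ratio of the second to the first moment of the weights to be of order
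$(\log N)^\delta$ for any $\delta<1/2$, instead of $\delta<1/3$, and this range
is optimal.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $A$ be the adjacency matrix of a sparse random graph on $[N]=\{1,\dots,N\}$.
A vertex $x$ of large degree $D_x$ is the centre of a star, whose nonzero
eigenvalues are $\pm\sqrt{D_x}$. An eigenvector of $A$ with eigenvalue $\lambda$
is called \emph{semilocalized} if most of its mass is carried by the stars for
which $\sqrt{D_x}$ is close to $|\lambda|$.

Stars have long been used to locate extreme eigenvalues, both for
Erd\H{o}s--R\'enyi graphs \cite{KS} and for graphs with power-law degrees
\cite{MP,CLV}. Montealegre and Vu \cite{MV} showed that the leading eigenvectors
of preferential attachment graphs are localized. Semilocalization was
established by Alt, Ducatez and Knowles \cite{ADK} for critical
Erd\H{o}s--R\'enyi graphs. Buc--d'Alch\'e and Knowles \cite{BK} recently proved
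it for graphs with very inhomogeneous expected degrees, with an error governed
by the scale
\[
  \xi:=\frac{\log N}{\log\log N}\,.
\]

The purpose of this paper is to give a simpler proof of their main result,
\cite[Theorem 1.9]{BK}. Their argument, the only one we know of, prunes the graph
to a forest and couples neighbourhoods with random trees. It bounds the norm of
the removed edges separately for three classes of vertices, by iterated Laplace
transforms and by the results of \cite{BBK}. It then constructs a block-diagonal
approximation of $A$ and proves a spectral gap for it. We keep the forest and the
profile vectors of \cite{BK}, since they appear in the statement, and we replace
these steps by three observations.

First, the structure of the removed edges is irrelevant to their norm. With high
probability, \emph{every} subgraph of maximal degree $\Delta$ has norm
$O(\sqrt\Delta+\kappa)$, where $\kappa$ is essentially the ratio of the first two
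moments of the weights (Proposition~\ref{prop:subgraph}). We prove this by
counting nonbacktracking walks in the graph itself, without centring. The count
can only decrease on passing to a subgraph, so the dependence created by the
pruning does not matter. The same count controls short cycles.

Second, large degrees can be compared through the deterministic weights, at the
cost of a small power of $\log N$ (Lemma~\ref{lem:degrees}). The remaining
estimates then concern sums of independent variables, and no coupling is needed.

Third, the adjacency matrix of a rooted forest has the form $VR+RV^*$, with $V$ a
partial isometry and $R$ diagonal. Once $RV$ is known to be small, the eigenvalue
equation reduces to $\lambda\b a\approx R\b b$ and $\lambda\b b\approx R\b a$,
from which the theorem follows directly.

Several ingredients are classical. We code walks in the manner of F\"uredi and
Koml\'os \cite{FK}; see \cite{BLM,BBK} for nonbacktracking walks in sparse random
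graphs. Erasing backtracks is the idea behind cogrowth formulas, see e.g.\
\cite{Nor}, and here it gives an elementary substitute for
\cite[Theorem 2.2]{BBK}. Proposition~\ref{prop:subgraph} is an uncentred relative
of the regularization theorems of \cite{FO} and \cite[Theorem 2.1]{LLV}. Their
parameter is $N$ times the largest edge probability, which in our setting may be
a power of $N$. No result from any of these papers, or from \cite{BK}, is used in
the proofs.

\paragraph{Conventions and notations.}
Fix $\nu>0$. An event holds with \emph{$\nu$-high probability} if its complement
has probability $O(N^{-\nu})$. We may therefore always assume that $N$ is large.
Constants, denoted by $C$ or implicit in $O(\cdot)$, may depend on $\nu$, on the
constants in the assumptions below, and on the integer $r$ of
Section~\ref{sec:procedure}. We write $\norm{\cdot}$ for the Euclidean and
operator norms; in an identity between vectors, $O(t)$ is a vector of norm at
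most $Ct$. The indicator vector of $S\subset[N]$ is $\b 1_S$, and
$\b 1_x:=\b 1_{\{x\}}$.

\subsection{Model and assumptions}

Let $w_1,\dots,w_N>0$ be deterministic weights, and put $L:=\sum_xw_x$ and
$m_k:=\frac1N\sum_xw_x^k$. The \emph{generalized random graph} $G$ on $[N]$
contains each edge $\{x,y\}$, $x\ne y$, independently with probability
\[
  p_{xy}:=\frac{w_xw_y}{L+w_xw_y}\,.
\]
We write $A$ for its adjacency matrix, $x\sim y$ for adjacency, $D_x$ for the
degree of $x$, and $B_2(x)$ for the ball of radius $2$ around $x$.

\begin{assumption}\label{ass}
There are constants $0<\epsilon<1/2$ and $0<\delta<1/2$ such that
\[
  \max_xw_x\le N^{1/2-\epsilon}\,,\qquad m_1\ge N^{-\epsilon}\,,\qquad
  \frac{m_2}{m_1}=O\bigl((\log N)^\delta\bigr)\,.
\]
\end{assumption}

These are the hypotheses of \cite{BK}, except that $\delta<1/3$ is required
there. We suppose throughout that they hold. With $M:=N^{1/2-\epsilon}$ and
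$\kappa:=1\vee(m_2/m_1)$, they give
\begin{equation}\label{eq:basic}
  p_{xy}\le\frac{w_xw_y}{L}\,,\qquad \sum_xw_x^2\le\kappa L\,,\qquad
  \frac{M^2}{L}\le N^{-\epsilon}\,,\qquad \kappa\le\sqrt\xi\,.
\end{equation}

\subsection{Semilocalization}

For $\lambda\in\R$ and $\eta>0$, the \emph{resonant vertices} are the elements of
\[
  \W_{\lambda,\eta}:=\bigl\{x\in[N]:\bigl|\sqrt{D_x}-|\lambda|\bigr|\le\eta\bigr\}\,.
\]
(In \cite{BK} this set is written with $\lambda$ in place of $|\lambda|$. For
negative eigenvalues the absolute value has to be understood, as the set would
otherwise be empty.)

\begin{theorem}[Semilocalization]\label{thm:main}
Under Assumption~\ref{ass}, for every $\nu>0$ there is a constant $C_\nu$ such
that, with $\nu$-high probability, every normalized eigenvector $\b q$ of $A$,
with eigenvalue $\lambda$, satisfies
\begin{equation}\label{eq:main}
  \sum_{x\in\W_{\lambda,\eta}}\scalar{\b q}{\b u_{\sgn(\lambda)}(x)}^2
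  \ge 1-\frac{C_\nu}{\eta^2}\,\frac{\log N}{\log\log N}
  \qquad\text{for all }0<\eta\le|\lambda|/2\,.
\end{equation}
Here $\b u_\pm(x)$ are the profile vectors of \cite[Proposition 3.3]{BK}. They
are supported in $B_2(x)$ and are recalled in \eqref{eq:u} below.
\end{theorem}

\begin{remark}[Optimality of $\delta<1/2$]
The theorem is false for $\delta=1/2$. Take $w_x=\sqrt{\log N}$ for all $x$. With
probability tending to one, the average degree, and hence the largest eigenvalue
$\lambda$, is at least $\frac12\sqrt{\log N}$. On the other hand, all degrees are
$O(\xi)$, by Lemma~\ref{lem:tail} below with $\gamma=1/4$. For $\eta=\lambda/2$
the set $\W_{\lambda,\eta}$ is then empty, while the right-hand side of
\eqref{eq:main} tends to one.
\end{remark}

\subsection{The degrees and the weights}

All of our upper tail estimates come from the following form of Chernoff's bound.

\begin{lemma}\label{lem:tail}
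Let $\gamma>0$ be a constant, $K:=(\log N)^\gamma$ and $C_0:=(\nu+1)/\gamma$. If
$X$ is a sum of independent random variables with values in $[0,1]$, then
\[
  \P\bigl(X>K\,\E X+C_0\xi\bigr)\le N^{-\nu-1}\,.
\]
\end{lemma}

\begin{proof}
We have $K\ge\ee$, and $K^t\le1+(K-1)t$ for $t\in[0,1]$ by convexity. Hence
$\E K^X\le\ee^{K\E X}\le K^{K\E X}$. Apply Markov's inequality, noting that
$K^{C_0\xi}=N^{\nu+1}$.
\end{proof}

From now on $\gamma:=(1-2\delta)/4$, and $K$ and $C_0$ are as in the lemma. This
choice ensures that
\begin{equation}\label{eq:slack}
  2K^3\kappa^2=O\bigl((\log N)^{1-\gamma}\bigr)\le\xi\,.
\end{equation}
We say that $x$ has \emph{high degree} if $D_x\ge2C_0\xi$.

\begin{lemma}\label{lem:degrees}
With $\nu$-high probability, for all $x$ of high degree and all $y\in[N]$,
\begin{equation}\label{eq:degrees}
  \frac{D_y}{D_x}\le K^2\,\frac{w_y}{w_x}+\frac{C_0\xi}{D_x}\,.
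\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:basic},
$\frac{1-N^{-\epsilon}}{1+N^{-\epsilon}}\,w_x\le\E D_x\le w_x$. In particular,
$\E\,\ee^{-D_x}\le\ee^{-(1-1/\ee)\E D_x}\le\ee^{-w_x/2}$. Lemma~\ref{lem:tail},
Markov's inequality and a union bound show that, with $\nu$-high probability,
\[
  D_y\le Kw_y+C_0\xi\,,\qquad w_x\le2D_x+2(\nu+1)\log N
  \qquad\text{for all }x,y\,.
\]
If $x$ has high degree then $\log N\le D_x\log\log N$, so the second bound gives
$w_x\le KD_x$. Now divide the first bound by $D_x$.
\end{proof}

\section{Pruning the graph}

In this section we recall the forest of \cite{BK} and prove the three estimates
on it that we need. The rest of the paper is deterministic.

\subsection{The pruning procedure}\label{sec:procedure}

Write $x\prec y$ if $D_x<D_y$, or if $D_x=D_y$ and $x>y$. This is a strict total
order. Fix an integer $r\ge0$, and call a cycle \emph{short} if its length is at
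most $2r+1$.

\begin{definition}
Let $G^\nc$ be obtained from $G$ by deleting all edges that lie on a short cycle.
If $y$ has a neighbour $x\succ y$ in $G^\nc$, then the $\prec$-largest such
neighbour is the \emph{parent} $\hat y$ of $y$. The \emph{pruned graph} $G^\pp$
consists of the edges $\{y,\hat y\}$, and $A^\pp$ is its adjacency matrix. We
write $\Ch(x):=\{y:\hat y=x\}$ for the set of \emph{children} of $x$, and
$n_x:=\#\Ch(x)$.
\end{definition}

In other words, an edge $\{x,y\}$ of $G^\nc$ with $y\prec x$ is deleted exactly
when it begins a \emph{down-up path} $(x,y,z)$ of $G^\nc$, meaning that
$y\prec x\prec z$. Thus $G^\pp$ is the graph of \cite[Definition 2.4]{BK}, where
$r\ge6$, and where $\Ch(x)$ and $n_x$ are denoted by $S_1^{\pp-}(x)$ and
$D_x^{\pp-}$. We delete short cycles only in order to obtain the same graph; the
proof also works for $r=0$, when $G^\nc=G$. Note that the sets $\Ch(x)$ are
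pairwise disjoint.

\begin{proposition}\label{prop:pruning}
There is a constant $C_1$ such that the following hold with $\nu$-high
probability.
\begin{enumerate}[label=(\roman*)]
\item $D_x-n_x\le C_1\xi$ for all $x$.
\item $\sum_{y\in\Ch(x)}D_y\le C_1\xi\,n_x$ for all $x$.
\item $\norm{A-A^\pp}\le C_1\sqrt\xi$.
\end{enumerate}
\end{proposition}

These estimates correspond to Proposition 2.5, Lemma 3.6 and Proposition 2.19 of
\cite{BK}. We prove (i) and (ii) in Section~\ref{sec:removed} and (iii) in
Section~\ref{sec:norm}, after a preliminary count.

\subsection{Counting nonbacktracking walks}

A walk $(x_0,\dots,x_k)$ of length $k$ is \emph{nonbacktracking} if
$x_{i+1}\ne x_{i-1}$ for $0<i<k$. Its \emph{trace} is the connected graph formed
by the vertices and edges that it uses. If the trace has $v$ vertices and $e$
edges, the \emph{genus} of the walk is $g:=e-v+1$.

Let $d_1,\dots,d_v$ be the degrees in the trace of a nonbacktracking walk of
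length $k\ge1$. Only $x_0$ and $x_k$ can have degree one, and
$\sum_i(d_i-2)=2g-2$. Therefore
\begin{equation}\label{eq:trace}
  \max_id_i\le2g+2\,.
\end{equation}
Let $\NB_{k,g}$ be the number of nonbacktracking walks in $G$ of length $k$ and
genus $g$.

\begin{lemma}\label{lem:count}
With $\nu$-high probability, for all $0\le k\le\log N$ and $g\ge0$,
\begin{equation}\label{eq:count}
  \NB_{k,g}\le N^{\nu+3}\,(8\kappa/\epsilon)^k\,N^{-\epsilon g/2}\,.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. The \emph{shape} of a walk is obtained
by renaming its vertices $1,2,\dots$ in order of first appearance.

We first count shapes. Exactly $g$ steps follow a new edge to a vertex that has
already been visited. There are at most $k^{2g}$ choices for the times and
endpoints of these steps. Each other step either goes to a new vertex or follows
an edge that has already been used, which by \eqref{eq:trace} leaves at most
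$2g+3$ choices. Since $2g+3\le(8/\epsilon)\,\ee^{\epsilon g/4}$ and
$k\le\log N$, the number of shapes is at most
\[
  k^{2g}(2g+3)^k\le(8/\epsilon)^k\,N^{\epsilon g/2}\,.
\]

Now fix a shape. By \eqref{eq:basic}, $\sum_xw_x^d\le\kappa LM^{d-2}$ for
$d\ge2$. For $d=1$, which occurs at most twice, the same bound holds with an
extra factor $M$. As the $e$ edges of the trace are independent, the expected
number of walks in $G$ with this shape is at most
\[
  L^{-e}\prod_{i=1}^v\sum_xw_x^{d_i}
  \le L^{-e}(\kappa L)^vM^{2e-2v+2}
  =\kappa^vL\Bigl(\frac{M^2}{L}\Bigr)^g
  \le N^2\kappa^kN^{-\epsilon g}\,.
\]
In the last step we used $v\le k+1$ and $\kappa L\le M\cdot NM\le N^2$.

Hence $\E\,\NB_{k,g}\le N^2(8\kappa/\epsilon)^kN^{-\epsilon g/2}$. We conclude by
Markov's inequality and a union bound over the at most $N$ pairs with
$g\le k\le\log N$.
\end{proof}

\subsection{Short cycles and down-up paths}\label{sec:removed}

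\begin{lemma}\label{lem:cycles}
With $\nu$-high probability, each vertex is incident to at most $C$ edges that
lie on short cycles.
\end{lemma}

\begin{proof}
Assume \eqref{eq:count}, and fix an integer $j$ with $\epsilon(j-2)/4\ge\nu+4$.
Suppose that $x$ is incident to at least $j$ such edges. Starting from $x$, go
around short cycles through $x$, one after another, always leaving $x$ by an edge
that has not yet been used. Stop as soon as a cycle is completed and at least $j$
edges at $x$ have been used. The resulting walk is nonbacktracking and has length
at most $j(2r+1)$. By \eqref{eq:trace}, its genus is at least $(j-2)/2$. Then
\eqref{eq:count} gives $1\le N^{-1}(8\kappa/\epsilon)^{j(2r+1)}$, which is false
for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pruning} (i) and (ii)]
Define the deterministic quantities
\[
  \theta_{xy}:=1\wedge\frac{2K^2w_y}{w_x}\,,\qquad
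  \U_x:=\{y\in[N]:\theta_{xy}=1\}\,,
\]
and note that $x\in\U_x$. Consider the random variables
\[
  X_x:=\sum_yA_{xy}\theta_{xy}\,,\qquad
  Y_x:=\#\bigl\{y\notin\U_x: x\sim y\sim z
  \text{ for some }z\in\U_x\setminus\{x\}\bigr\}\,.
\]
Both are sums over $y$ of independent variables with values in $[0,1]$. For $Y_x$
this is because the contribution of $y\notin\U_x$ depends only on the edges
between $y$ and $\U_x$. By \eqref{eq:basic},
\[
  \E X_x\le\sum_y\frac{w_xw_y}{L}\,\frac{2K^2w_y}{w_x}\le2K^2\kappa\,,\qquad
  \E Y_x\le\sum_{y,z}\frac{w_xw_y}{L}\,\frac{w_yw_z}{L}\,\frac{2K^2w_z}{w_x}
  \le2K^2\kappa^2\,.
\]
So Lemma~\ref{lem:tail} and \eqref{eq:slack} show that, with $\nu$-high
probability, $X_x$ and $Y_x$ are at most $(C_0+1)\xi$ for all $x$. We work on
this event and on those of Lemmas~\ref{lem:degrees} and~\ref{lem:cycles}.

For (i), we may assume that $x$ has high degree. The last term of
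\eqref{eq:degrees} is then at most $1/2$, so every vertex $z\succ x$ belongs to
$\U_x$. Let $y$ be a neighbour of $x$ in $G^\nc$ that is not a child of $x$. If
$y\in\U_x$, then $y$ contributes $1$ to $X_x$. If not, then $y\prec x$, so $y$
has a parent $z\succ x$, and $y$ contributes $1$ to $Y_x$. Together with
Lemma~\ref{lem:cycles}, this gives $D_x-n_x\le X_x+Y_x+C=O(\xi)$.

For (ii), recall that $D_y\le D_x$ for $y\in\Ch(x)$, so that the claim is clear
if $D_x=O(\xi)$. In view of (i), we may therefore assume that $x$ has high degree
and that $D_x\le2n_x$. For $y\in\Ch(x)$, the bounds $D_y\le D_x$ and
\eqref{eq:degrees} give $D_y\le\theta_{xy}D_x+C_0\xi$. Summing over $y$, we find
\[
  \sum_{y\in\Ch(x)}D_y\le X_xD_x+C_0\xi\,n_x\le(3C_0+2)\,\xi\,n_x\,.\qedhere
\]
\end{proof}

\subsection{The norm of a subgraph}\label{sec:norm}

\begin{proposition}\label{prop:subgraph}
With $\nu$-high probability, for every subgraph $H$ of $G$, the adjacency matrix
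$A^H$ and the maximal degree $\Delta$ of $H$ satisfy
\[
  \norm{A^H}\le C\bigl(\sqrt\Delta+\kappa\bigr)\,.
\]
\end{proposition}

\begin{proof}
Assume \eqref{eq:count}, and let $\ell:=\lfloor\log N\rfloor$. The norm
$\norm{A^H}^\ell=\norm{(A^H)^\ell}$ is at most the sum of the entries of
$(A^H)^\ell$, which is the number of walks of length $\ell$ in $H$.

Read such a walk step by step, while maintaining a nonbacktracking \emph{reduced
walk} from the starting point to the current vertex. If a step reverses the last
edge of the reduced walk, erase that edge; otherwise, append the step. There are
at most $2^\ell$ patterns of erasing and appending. The pattern determines the
length $k$ of the final reduced walk and the $k$ appended steps that survive in
it. It leaves $(\ell-k)/2$ steps that are appended and later erased.

Given the pattern and the final reduced walk, we can rebuild the walk in
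chronological order. Surviving steps are read off from the final reduced walk,
erasing steps are forced, and each of the other $(\ell-k)/2$ steps has at most
$\Delta$ choices. The final reduced walk is a nonbacktracking walk in $G$, so
\eqref{eq:count} yields
\[
  \norm{A^H}^\ell
  \le2^\ell\max_{0\le k\le\ell}\Bigl(\Delta^{(\ell-k)/2}\sum_{g\ge0}\NB_{k,g}\Bigr)
  \le2^{\ell+1}N^{\nu+3}\bigl(\sqrt\Delta\vee(8\kappa/\epsilon)\bigr)^\ell\,.
\]
Take $\ell$-th roots and use $N^{1/\ell}\le\ee^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pruning} (iii)]
By (i), the graph $H=G\setminus G^\pp$ of removed edges has maximal degree
$O(\xi)$. Apply Proposition~\ref{prop:subgraph} and recall that
$\kappa\le\sqrt\xi$.
\end{proof}

\section{The profile vectors}

From now on we fix a realization of $G$ for which the conclusions of
Proposition~\ref{prop:pruning} hold. The set of \emph{smaller siblings} of $x$ is
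$\Sib^-(x):=\{y\in\Ch(\hat x):y\prec x\}$; it is empty if $x$ has no parent. Put
\[
  \b v(x):=\frac{\b 1_{\Ch(x)}}{\sqrt{n_x}}\,,\qquad
  \b s(x):=\frac{\b 1_{\Sib^-(x)}}{\#\Sib^-(x)}\,,
\]
each vector being zero when the corresponding set is empty. For $\sigma=\pm1$,
the profile vectors of \cite[Proposition 3.3]{BK} are
\begin{equation}\label{eq:u}
  \b u_\sigma(x):=\frac{\b 1_x+\sigma\b v(x)-\b s(x)}{\sqrt{Z_x}}\,,\qquad
  Z_x:=2+2\norm{\b s(x)}^2\,.
\end{equation}
They are clearly supported in $B_2(x)$. The next lemma says that the sibling term
is small and makes them orthogonal.

\begin{lemma}\label{lem:profile}
Suppose that $\rho:=4C_1\xi/\lambda^2\le1/2$, and let
$\V:=\{x:D_x\ge\lambda^2/4\}$.
\begin{enumerate}[label=(\roman*)]
\item The matrix $S$ with columns $\b s(x)$, $x\in\V$, satisfies
  $\norm{S}^2\le2\rho$.
\item For each $\sigma$, the vectors $\b u_\sigma(x)$, $x\in\V$, are orthogonal,
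  and $1-2\rho\le\norm{\b u_\sigma(x)}^2\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pruning} (ii), at most $\rho n_z$ children of any vertex
$z$ lie in $\V$. If $x\in\V$ has parent $z$, then all children of $z$ outside
$\V$ belong to $\Sib^-(x)$. Hence $\#\Sib^-(x)\ge n_z/2>0$. It follows that a row
of $S$ indexed by a child of $z$ has at most $\rho n_z$ nonzero entries, each at
most $2/n_z$. Rows indexed by vertices without a parent vanish. Thus $S$ has
nonnegative entries, row sums at most $2\rho$ and column sums at most $1$. By the
Schur test, $\norm{S}^2$ is at most the product of these two bounds, which is (i).

For (ii), let $x\in\V$ and $\b h(x):=\b 1_x-\b s(x)$. If $x$ has no parent, then
$\b h(x)=\b 1_x$ vanishes on every $\Ch(z)$. Otherwise $\b h(x)$ is supported in
$\Ch(\hat x)$ and its entries sum to zero. In both cases it is orthogonal to
every $\b v(z)$. Next, let $x'\prec x$ be in $\V$. The supports of $\b h(x)$ and
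$\b h(x')$ are disjoint unless $x$ and $x'$ have the same parent, and then
$\b h(x)$ is constant on the support of $\b h(x')$. So these two vectors are
orthogonal. As the $\b v(x)$ have disjoint supports, the $\b u_\sigma(x)$ are
orthogonal.

Finally, $n_x\ge\lambda^2/4-C_1\xi>0$ by Proposition~\ref{prop:pruning} (i), so
$\norm{\b v(x)}=1$. Therefore
$\norm{\b u_\sigma(x)}^2=(2+\norm{\b s(x)}^2)/(2+2\norm{\b s(x)}^2)$, and
$\norm{\b s(x)}^2\le2\rho$ by (i).
\end{proof}

\section{The eigenvalue equation and semilocalization}

\subsection{Reduction to a diagonal matrix}

Let $V$ be the $N\times N$ matrix with columns $\b v(x)$, and let
$D:=\diag(D_x)$. We show that an eigenvector of $A$ is close to a superposition
of stars, whose coefficients form an approximate eigenvector of $D^{1/2}$.

\begin{proposition}\label{prop:reduction}
Let $\b q$ be a normalized eigenvector of $A$ with eigenvalue $\lambda\ne0$, and
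let $\sigma:=\sgn(\lambda)$. There is a vector $\b c\in\R^N$ with
$\norm{\b c}\le1$ such that
\begin{equation}\label{eq:reduction}
  \b q=(I+\sigma V)\,\b c+O\bigl(\sqrt\xi/|\lambda|\bigr)\,,\qquad
  \bigl(|\lambda|-D^{1/2}\bigr)\,\b c=O\bigl(\sqrt\xi\bigr)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $R:=\diag(\sqrt{n_x})$. The columns of $VR$ are the vectors $\b 1_{\Ch(x)}$,
so that
\[
  A^\pp=VR+RV^*\,.
\]
The nonzero columns of $V$ are orthonormal. Hence $\norm{V}\le1$, $V^*VR=R$, and
$VV^*$ is an orthogonal projection. The columns of $RV$ have disjoint supports,
so Proposition~\ref{prop:pruning} (ii) gives
\begin{equation}\label{eq:RV}
  \norm{V^*R}^2=\norm{RV}^2
  =\max_{x:\,n_x>0}\frac1{n_x}\sum_{y\in\Ch(x)}n_y\le C_1\xi\,.
\end{equation}

Write $\b q=\b a+V\b b$, where $\b a:=(I-VV^*)\b q$ and $\b b:=V^*\b q$ both have
norm at most one. By Proposition~\ref{prop:pruning} (iii) and \eqref{eq:RV},
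\begin{equation}\label{eq:eigen}
  \lambda\b q=VR(\b a+V\b b)+R\b b+O(\sqrt\xi)=VR\b a+R\b b+O(\sqrt\xi)\,.
\end{equation}
Applying $V^*$ and using \eqref{eq:RV} again, we get the first of the equations
\[
  \lambda\b b=R\b a+O(\sqrt\xi)\,,\qquad\lambda\b a=R\b b+O(\sqrt\xi)\,.
\]
The second follows by subtracting $V$ times the first from \eqref{eq:eigen}. In
terms of $\b c_\pm:=(\b a\pm\sigma\b b)/2$, they read
\[
  (|\lambda|-R)\,\b c_+=O(\sqrt\xi)\,,\qquad(|\lambda|+R)\,\b c_-=O(\sqrt\xi)\,.
\]

Take $\b c:=\b c_+$. Since $R\ge0$, we have $\b c_-=O(\sqrt\xi/|\lambda|)$. As
$\b q=(I+\sigma V)\b c_++(I-\sigma V)\b c_-$, this proves the first claim. The
second follows because $\norm{D^{1/2}-R}^2\le\max_x(D_x-n_x)\le C_1\xi$, by
Proposition~\ref{prop:pruning} (i).
\end{proof}

\subsection{Semilocalization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choosing $C_\nu\ge2C_1$, we may assume that $\eta^2\ge2C_1\xi$, since otherwise
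the right-hand side of \eqref{eq:main} is negative. As $|\lambda|\ge2\eta$,
Lemma~\ref{lem:profile} applies with $\rho\le C_1\xi/\eta^2\le 1/2$, and
$\W:=\W_{\lambda,\eta}$ is contained in $\V$.

Let $\sigma$ and $\b c=(c_x)$ be as in Proposition~\ref{prop:reduction}. The
second estimate in \eqref{eq:reduction} gives
$\sum_{x\notin\W}c_x^2=O(\xi/\eta^2)$. By the first estimate in
\eqref{eq:reduction}, and then by Lemma~\ref{lem:profile} (i),
\begin{equation}\label{eq:expansion}
  \b q=\sum_{x\in\W}c_x\bigl(\b 1_x+\sigma\b v(x)\bigr)+O\bigl(\sqrt\xi/\eta\bigr)
  =\sum_{x\in\W}c_x\sqrt{Z_x}\,\b u_\sigma(x)+O\bigl(\sqrt\xi/\eta\bigr)\,.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of the $\b u_\sigma(x)$,
$x\in\W$. Then \eqref{eq:expansion} shows that
$1-\norm{\Pi\b q}^2=\norm{\b q-\Pi\b q}^2=O(\xi/\eta^2)$. By
Lemma~\ref{lem:profile} (ii),
\[
  \sum_{x\in\W}\scalar{\b q}{\b u_\sigma(x)}^2
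  \ge(1-2\rho)\norm{\Pi\b q}^2\ge1-\frac{C_\nu\xi}{\eta^2}\,.\qedhere
\]
\end{proof}

\begin{remark}[Normalization]
The vectors \eqref{eq:u} are those in the statement of
\cite[Proposition 3.3]{BK}, and their norm is slightly less than one when $x$ has
smaller siblings. The proof of that proposition produces instead the unit vectors
$\bigl(\b h(x)/\norm{\b h(x)}+\sigma\b v(x)\bigr)/\sqrt2$, where
$\b h(x)=\b 1_x-\b s(x)$. Theorem~\ref{thm:main} holds for these as well. Indeed,
for $x\in\V$ the $\b h(x)$ are orthogonal and $1\le\norm{\b h(x)}\le1+\rho$, so
normalizing them changes the last sum in \eqref{eq:expansion} by a vector of norm
at most $\rho=O(\sqrt\xi/\eta)$.
\end{remark}

\end{document}
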